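# Haupt's theorem for pairs and triples of abelian differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haupt and Kapovich determined which classes in $H^1(S,\mathbb C)$ are holomorphic for some complex structure on a closed surface $S$. We determine, in every genus, which pairs of classes are holomorphic for one and the same complex structure. For genus at least 7 we do the same for all triples whose period group is not discrete.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$. Let $A_j,B_j$ be a symplectic basis of $H_1=H_1(S,\mathbb Z)$, and let $\langle\,,\rangle$ be the cup product on $H=H^1(S,\mathbb Z)$. We regard a $k$-tuple of complex cohomology classes as a homomorphism $\chi:H_1\to\mathbb C^k$. It is *realizable* if some complex structure compatible with the orientation makes all its components classes of holomorphic forms.

A linearly independent realizable tuple satisfies the *Riemann relations*: $\langle\chi_i,\chi_j\rangle=0$, and $\operatorname{area}(\varphi):=\langle\operatorname{Re}\varphi,\operatorname{Im}\varphi\rangle>0$ for every nontrivial linear combination $\varphi$ of the components. If $\varphi(H_1)$ is a lattice in $\mathbb C$, the *degree* of $\varphi$ is $\operatorname{area}(\varphi)$ divided by the covolume of this lattice.

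### Known results

Haupt [H] proved that a single class of positive area is realizable unless it has degree 1. Kapovich [K] reproved this for $g\ge3$ using Ratner's theorem. For a single class the result has since been refined in several ways:

- Calsamiglia–Deroin–Francaviglia [CDF] studied the fibres of the period map.
- Bainbridge–Johnson–Judge–Park [BJJP] and Le Fils [L1] prescribed the stratum.
- Le Fils [L2], and independently Chen–Faraco (see [L2]), also prescribed the relative periods.

The problem for $k\ge2$ is due to Bogomolov (see [D]). It was studied by Bogomolov–Soloviev–Yotov, in a preprint cited in [K, D], and by Déev [D]. Déev showed that for $k=2,3$ the realizable tuples are dense among those satisfying the Riemann relations, and that for $k\ge4$ the period map is nowhere a submersion. He also used curves on abelian surfaces to formulate an analogue of Haupt's condition for pairs with lattice periods. Knutsen–Lelli-Chiesa–Mongardi [KLM] constructed nodal curves of all possible genera on a *general* $(1,d)$-polarized abelian surface. These results do not decide whether an arbitrary given pair or triple is realizable.

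### New results

Put
$$\Omega(\chi)=\sum_j\chi(A_j)\wedge\chi(B_j)\in\textstyle\bigwedge^2_{\mathbb R}\mathbb C^k .$$
Suppose a pair satisfies the Riemann relations and $\chi(H_1)$ is a lattice. In a suitable basis of this lattice, $\Omega(\chi)=d_1\lambda_1\wedge\lambda_2+d_2\lambda_3\wedge\lambda_4$ with positive integers $d_1\mid d_2$. We then say that $\chi$ has *type* $(d_1,d_2)$.

**Theorem A.** *Let $g\ge2$. A pair $\chi$ satisfying the Riemann relations is realizable if and only if none of the following holds.*

- *(O1) Some linear combination of its components has degree 1.*
- *(O2) It has type $(1,d_2)$, and $g>d_2+1$.*
- *(O3) It has type $(d_1,d_2)$ with $d_1$ prime, some linear combination of its components has degree $d_1$, and $g>d_1d_2+1$.*

**Theorem B.** *Let $g\ge7$. Let $\chi$ be a linearly independent triple such that $\chi(H_1)$ is not discrete in $\mathbb C^3$. Then $\chi$ is realizable if and only if every pair of linear combinations of its components is realizable.*

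The obstructions come from classical genus bounds, so the content of both theorems is sufficiency. Obstruction (O3) is invisible on a general abelian surface. For example, a pair of type $(2,2)$ defining a polarized product of elliptic curves is realizable only for $g=4,5$. Every other pair of type $(2,2)$ is realizable, whatever the genus. We do not treat triples with lattice periods, or triples in genus at most 6.

As in [K], Ratner's theorem reduces the problem to finding, in each orbit closure, a realization at which the period map is open. For $k\ge2$ openness is not automatic. The main new step is a way of adding handles to a curve with three differentials that preserves both openness and the invariants of the orbit closure.

## 2. Lattices

Let $V=\mathbb C^k$ and $W=\operatorname{Hom}_{\mathbb R}(V,\mathbb R)$, with its induced complex structure. A tuple gives a map $\chi^*:W\to H_{\mathbb R}$, and $\Omega=\Omega(\chi)$ is the pullback of the cup product to $W$. The Riemann relations say that $\Omega=\sum v_j\wedge iv_j$ for some complex basis $v_j$ of $V$. Fix such an $\Omega$. Complex subspaces of $W$ are nondegenerate, and their orthogonal complements are complex.

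We use the following terms.

- An *integral lattice* is a discrete subgroup $R\subset W$, of any rank, with $\Omega(R,R)\subset\mathbb Z$. Put $R^\vee=\{x\in V:R(x)\subset\mathbb Z\}$.
- A *complex sublattice* of $R$ is a nonzero subgroup $P=R\cap P_{\mathbb R}$ whose real span $P_{\mathbb R}$ is a complex subspace. Its *degree* is the absolute value of the Pfaffian of $\Omega|_P$.
- $R$ is *admissible* if it has no complex sublattice of degree 1.

The basic example is $R(\chi)=(\chi^*)^{-1}(H)$. Its complex sublattices of rank 2 and degree $d$ correspond to linear combinations of degree $d$. Those of rank 4 correspond to pairs of linear combinations with lattice periods, and have degree $d_1d_2$.

An indecomposable principally polarized abelian variety of dimension 2 or 3 is the Jacobian of a smooth curve [BL, §11.8]. We use this fact repeatedly.

**Lemma 1.** *Let $R$ be an integral lattice.*

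*(a) If $\operatorname{rank}R\le2k-2$, there is an integral lattice $R\oplus\mathbb Zw$ with the same complex sublattices as $R$.*

*(b) Suppose $R$ has rank $2k-1$ and radical $\mathbb Zy$, and let $\nu\ge1$ be an integer. There is a line $w_0+\mathbb Ry$ on which $R\oplus\mathbb Zw$ is integral and $\Omega(y,w)=\nu$. For all but countably many $w$ on it, every complex sublattice of $R\oplus\mathbb Zw$ lies in $R$ or contains $y$.*

*Proof.* The group $\{w:\Omega(R,w)\subset\mathbb Z\}$ spans $W$ and is a union of cosets of the real subspace $R^\perp$. Choose a coset not contained in $R_{\mathbb R}$. In (b), choose one on which $\Omega(y,w)=\nu$.

Let $w\notin R_{\mathbb R}$ be in this coset, and let $P\not\subset R$ be a complex sublattice of $R\oplus\mathbb Zw$. Then $P\cap R$ has corank one in $P$, so $P_{\mathbb R}$ is its complex span. Hence there are only countably many possibilities for $P_{\mathbb R}$, independently of $w$. Moreover $w\in P_{\mathbb R}+R_{\mathbb Q}$.

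For $w$ outside countably many proper affine subspaces of the coset, this forces $R^\perp\subset P_{\mathbb R}$, which proves (b). It also gives $R_{\mathbb R}\supset P_{\mathbb R}^\perp\oplus(P\cap R)_{\mathbb R}$, a space of dimension $2k-1$. This is impossible in (a). ∎

**Lemma 2.** *Let $M$ be an integral lattice of rank 4 with complex span and $\Omega(M,M)\subset d\mathbb Z$. If $P_1\neq P_2$ are complex sublattices of rank 2 and degree $d$, then $M$ is their orthogonal direct sum.*

*Proof.* Both are unimodular for $\Omega/d$. Orthogonal projection onto $(P_1)_{\mathbb R}$ therefore maps $P_2$ into $P_1$, and multiplies area by an integer. It is a Hermitian projection between distinct complex lines, so this integer lies in $[0,1)$. The projection is therefore zero. The sum $P_1\oplus P_2$ is unimodular for $\Omega/d$ and has rank 4, so it equals $M$. ∎

**Lemma 3.** *Let $k=3$ and let $R$ be admissible of rank 5. There are uncountably many non-isomorphic curves of genus 3 having a basis of holomorphic forms whose periods $\chi_0$ satisfy the following.*

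- *$\Omega(\chi_0)=\Omega$.*
- *The lattice $\Lambda_0=\chi_0(H_1)$ contains a vector $v\ne0$ annihilated by $R$.*
- *$\Lambda_0+\mathbb Rv\subset R^\vee$, and the quotient is finite and generated by at most four elements.*

*Proof.* Let $\mathbb Zy$ be the radical of $R$. We first find an admissible $R'\supset R$ of finite index, with the same radical, such that $R'/\mathbb Zy$ is unimodular.

Let $\ell$ be a prime dividing the Pfaffian of $R/\mathbb Zy$. In this proof a bar denotes the image in $R/\ell R$. The radical $K$ of $R/\ell R$ has dimension 3 or 5. If $\bar u\in K\setminus\mathbb F_\ell\bar y$, then $R+\mathbb Zu/\ell$ is integral with radical $\mathbb Zy$, and the Pfaffian is divided by $\ell$. The degree of a complex sublattice $P$ is divided by $\ell$ if $\bar u\in\bar P$, and is unchanged otherwise. So we need $\bar u\notin\bar P$ for every $P$ of degree $\ell$.

All complex sublattices lie in a largest one, $M$, of rank at most 4. Put $M=0$ if there are none. If $K\not\subset\bar M$, choose $\bar u$ outside the two proper subspaces $K\cap\bar M$ and $\mathbb F_\ell\bar y$.

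If $K\subset\bar M$, then $\dim K=3$, $M$ has rank 4, and the form vanishes on $\bar M$. Thus $\ell^2\mid\deg M$. By Lemma 2 there are at most two complex sublattices of degree $\ell$, and if there are two they are complementary. We must therefore avoid at most one plane and two lines in $K$. This is possible because $\ell^2+2(\ell-1)<\ell^3$. Iterating gives $R'$.

Apply Lemma 1(b) to $R'$ with $\nu=1$. The lattice $R'\oplus\mathbb Zw$ is unimodular. Suppose it were the orthogonal sum of two complex sublattices. Both would have degree 1, so neither would lie in $R'$, and both would contain $y$. This is absurd.

Hence $V/\Lambda_0$, with $\Lambda_0=(R'\oplus\mathbb Zw)^\vee$, is the Jacobian of a smooth curve. We have $\Lambda_0+\mathbb Rv=R'^\vee$. The group $R^\vee/R'^\vee$ is dual to $R'/R$, which is a quotient of $R'/\mathbb Zy\cong\mathbb Z^4$.

Finally, varying $w$ moves the corresponding point of Siegel space by a one-parameter group of transvections. This group acts freely, so we obtain uncountably many curves. ∎

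## 3. Orbit closures

The group $\Gamma=\operatorname{Sp}(H)$ is induced by diffeomorphisms of $S$, so it preserves realizability. We need the following standard form of Witt's theorem.

**Lemma 4.** *Every isometry between primitive subgroups of a unimodular symplectic lattice $H$ extends to $H$.*

*Proof.* We induct on the rank of the primitive subgroup $R$. Every homomorphism $R\to\mathbb Z$ has the form $\langle\cdot,z\rangle$ with $z\in H$. We shall find $e,z$ with $\langle e,z\rangle=1$ and a primitive subgroup of smaller rank in $\{e,z\}^\perp$.

If $R$ is degenerate, write $R=\mathbb Ze\oplus R_1$ with $e$ in the radical. Choose $z\perp R_1$ with $\langle e,z\rangle=1$, and use $R_1$.

Otherwise write $R=(\mathbb Ze\oplus\mathbb Zf)\perp R_1$, where $d=\langle e,f\rangle$ is the largest elementary divisor. If $d=1$, take $z=f$ and use $R_1$.

If $d>1$, choose $z$ orthogonal to $f$ and $R_1$ with $\langle e,z\rangle=1$. Then $f_1=f-dz$ lies in the lattice $R^\perp\subset H$, which has rank at least 2. Changing $z$ changes $f_1$ by an arbitrary element of $dR^\perp$. By the Chinese remainder theorem we may assume that $f_1$ is divisible by no prime $\ell\nmid d$.

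Now $z\notin R+\ell H$ for every prime $\ell$. For $\ell\mid d$ this follows by pairing with $e$. For $\ell\nmid d$ it follows because $R$ is nondegenerate modulo $\ell$, while $f_1$ is nonzero and orthogonal to $R$. So $R\oplus\mathbb Zz$ is primitive, and we use $\mathbb Zf_1\oplus R_1$.

Carry out this construction on both sides of the isometry, and apply the induction hypothesis in $\{e,z\}^\perp$. ∎

For a tuple $\chi$ satisfying the Riemann relations, put $E=\chi^*W$ and $N=E^\perp$. Call $\chi$ *exceptional* if $E$ is defined over a real quadratic field and its Galois conjugate is $N$. This requires $g=2k$.

**Proposition 5.** *Let $\chi,\chi'$ be $k$-tuples on $S$ satisfying the Riemann relations. Suppose that $\Omega(\chi')=\Omega(\chi)$ and that $\chi'^*R(\chi)$ is a primitive subgroup of $H$.*

*(a) If $R(\chi)$ has rank $2k$, then $\chi'\in\Gamma\chi$.*

*(b) If $g\ge2k$ and $\chi$ is not exceptional, then $\chi'\in\overline{\Gamma\chi}$.*

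*Proof.* By Lemma 4 we may assume that $\chi'^*=\chi^*$ on $R(\chi)$. This proves (a).

Let $Q$ be the real span of $E\cap H$. By Witt's theorem over $\mathbb R$, $\chi'$ is in the orbit of $\chi$ under the pointwise stabilizer of $Q$ in $\operatorname{Sp}(H_{\mathbb R})$. This group is connected. Its Lie algebra is $\operatorname{Sym}^2Q^\perp\subset\operatorname{Sym}^2H_{\mathbb R}=\mathfrak{sp}(H_{\mathbb R})$.

The stabilizer $\operatorname{Sp}(N)$ of $\chi$ is generated by unipotent one-parameter subgroups. Ratner's theorem [Ra], in the arithmetic form of [Sh, Prop. 3.2], says that $\overline{\Gamma\operatorname{Sp}(N)}=\Gamma F$. Here $F$ is the identity component of the real points of the smallest algebraic $\mathbb Q$-group containing $\operatorname{Sp}(N)$. It suffices to show that $\mathfrak f=\operatorname{Lie}(F)_{\mathbb C}$ contains $\operatorname{Sym}^2Q^\perp$.

The algebra $\mathfrak f$ contains $\operatorname{Sym}^2N^\sigma$ for every conjugate $N^\sigma$ of $N_{\mathbb C}$ under $\operatorname{Aut}(\mathbb C)$. The sum of these conjugates is $Q_{\mathbb C}^\perp$. Suppose $\mathfrak f$ contains the symmetric squares of two subspaces that are not orthogonal. Then it contains the symmetric square of their sum, because $[x^2,y^2]$ is a nonzero constant times $\langle x,y\rangle xy$.

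If $g>2k$, then $\dim N>g$. The conjugates are nondegenerate, so no two are orthogonal, and we are done. If $g=2k$, two conjugates are orthogonal only when each is the orthogonal complement of the other. Any third conjugate is then orthogonal to neither, and we are again done. In the remaining case the only conjugates are $N_{\mathbb C}$ and $E_{\mathbb C}$, so $\chi$ is exceptional. ∎

## 4. Adding handles

Marked curves $C$ of genus $h$ with three independent holomorphic forms $\omega=(\alpha,\beta,\gamma)$ form a complex manifold of dimension $6h-3$. So do the triples of classes satisfying the Riemann relations. Call $(C,\omega)$ *rigid* if it is isolated in its fibre of the period map. Near a rigid point the period map is open and has finite fibres. In genus 3 every point is rigid, by Torelli's theorem.

We call a map from a curve to an abelian surface $T$ *birational* if it is birational onto its image. Two remarks will be used.

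**(B1)** If $f$ is birational and the cycles $f_{j*}[C_j]$ converge to $f_*[C]$, then $f_j$ is birational for large $j$. Otherwise, by compactness of effective cycles of bounded area, the limit would be a nontrivial multiple of a cycle.

**(B2)** Only countably many curves of genus 3 admit a non-birational map to $T$ whose image is not contained in a translate of an elliptic curve. Indeed, such a curve is an unramified double cover of a curve of genus 2 whose Jacobian is isogenous to $T$.

### Plumbing

We recall the standard facts [F, Ch. III; Y]. Consider a holomorphic family of curves with local equations $z_iw_i=t_i$, for $1\le i\le n$. Suppose the fibre at $t=0$ is a smooth curve $C$ of genus $h$ with $p_i$ glued to $q_i$. The pointed curve may depend on further parameters. Choose paths $c_i$ from $p_i$ to $q_i$.

The smooth fibres have a symplectic basis consisting of *old* cycles $A_j,B_j$ $(j\le h)$ lifted from $C$, vanishing cycles $A_{h+i}$, and cycles $B_{h+i}$ lifting the $c_i$. The $A$-normalized forms $u_1,\dots,u_{h+n}$ extend holomorphically over $t=0$ as a basis of sections of the dualizing sheaf. Near the $i$-th node, each is a holomorphic function on the total space times $dz_i/z_i$. The period matrix is
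$$\tau=\tau^0+\operatorname{diag}\Big(0,\dots,0,\frac{\log t_1}{2\pi i},\dots,\frac{\log t_n}{2\pi i}\Big),\tag{1}$$
with $\tau^0$ holomorphic. The branches of the logarithms correspond to the markings. At $t=0$ the forms $u_1,\dots,u_h$ are the normalized forms of $C$, and $\tau^0_{h+i,j}=\int_{c_i}u_j$ for $j\le h$.

**Lemma 6.** *Let $(C,\omega)$ be rigid of genus $h$, with periods $\chi$, and let $0\neq v\in\mathbb C^3$. Let $c_1,\dots,c_n$ be paths with $2n$ distinct endpoints $p_i,q_i$, and put*
$$b_i=\int_{c_i}\omega+\zeta_iv,\qquad\zeta_i\in\mathbb C\setminus\mathbb R .$$
*Suppose that $(p_i,q_i)$ is isolated among nearby pairs giving the same integral modulo $\mathbb Cv$. Then there is a rigid $(C',\omega')$ of genus $h+n$ whose periods $\chi'$ satisfy*
$$\Omega(\chi')=\Omega(\chi),\qquad \operatorname{im}\chi'+\mathbb Rv=\operatorname{im}\chi+\mathbb Rv+\sum\mathbb Zb_i .$$
*Suppose also that this group projects into a lattice $\Lambda\subset\mathbb C^3/\mathbb Cv$, and that $C\to T=(\mathbb C^3/\mathbb Cv)/\Lambda$ is birational. Then $C'\to T$ can be taken birational.*

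*Proof.* Let $I:\operatorname{Hom}(H_1(C),\mathbb C^3)\to\mathbb C^3$ record the three cup products of the components. It is a submersion at $\chi$, and $I(\psi)$ depends linearly on $\Omega(\psi)$. Choose a complex linear map $\rho$ to $\mathbb C^{6h-3}$ such that $(\rho,I)$ is a coordinate system near $\chi$.

Consider parameters $(\tilde C,\tilde\omega,\tilde p_i,\tilde q_i,\tilde v_i,\tilde\zeta_i)$ in a small closed ball centred at $(C,\omega,p_i,q_i,v,\zeta_i)$. Its complex dimension is $6h-3+6n$. For $\varepsilon>0$ put $\varepsilon_i=\varepsilon\operatorname{sign}(\operatorname{Im}\zeta_i)$, and plumb $\tilde C$ with
$$\frac{\log t_i}{2\pi i}=\frac{\tilde\zeta_i}{\varepsilon_i}.$$
Then $t_i\to0$ uniformly as $\varepsilon\to0$.

On the plumbed curve take the triple of forms whose old $A$-periods are those of $\tilde\omega$ and whose $A_{h+i}$-period is $\varepsilon_i\tilde v_i$. Let $\psi$ be its periods on the old cycles, and $\tilde b_i$ its period on $B_{h+i}$. By (1), the holomorphic maps $F_\varepsilon=(\rho(\psi),\tilde v_i,\tilde b_i)$ converge uniformly to
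$$F_0=\Big(\rho([\tilde\omega]),\ \tilde v_i,\ \int_{\tilde c_i}\tilde\omega+\tilde\zeta_i\tilde v_i\Big).$$

Since $I([\tilde\omega])=0$, the hypotheses show that the centre is isolated in its fibre of $F_0$. Source and target have the same dimension, so the local degree is positive. Thus, for small $\varepsilon$, every value near $F_0(\text{centre})$ has a nonempty finite fibre under $F_\varepsilon$ in the interior of the ball.

For $\xi\in H^1(C,\mathbb R)$ we have
$$\Omega(\chi+\xi v)=\Omega(\chi)+v\wedge\sum_j\big(\xi(A_j)\chi(B_j)-\xi(B_j)\chi(A_j)\big).$$
The last sum takes every value in $\mathbb C^3$. So we can fix $\xi$, independent of $\varepsilon$, with
$$\Omega(\chi+\varepsilon\xi v)+\sum_i\varepsilon_iv\wedge b_i=\Omega(\chi).\tag{2}$$

Solve $F_\varepsilon=(\rho(\chi+\varepsilon\xi v),v,b_i)$. The Riemann relations on the plumbed curve, together with (2), give $I(\psi)=I(\chi+\varepsilon\xi v)$. Hence $\psi=\chi+\varepsilon\xi v$. The periods are therefore as required.

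The map $F_\varepsilon$ factors through the manifold of marked curves of genus $h+n$ with three forms, and then through their periods. The first factor is equidimensional and has finite fibres near our solution, so it is open there. Hence the solution is rigid.

For the last assertion, note that the solutions tend to the centre as $\varepsilon\to0$. The maps $C'\to T$ converge to $C\to T$ away from the nodes. They all have the same homology class, hence the same area. So they converge as cycles, and (B1) applies. ∎

The next lemma is a standard argument of Arbarello and Cornalba [AC].

**Lemma 7.** *Fix independent classes $\alpha,\beta$ in genus $h\ge3$ with periods in a lattice $\Lambda\subset\mathbb C^2$. Let $Z$ be the locus in Teichmüller space where they are holomorphic, have a common zero, and define a birational map to $T=\mathbb C^2/\Lambda$. Then $\dim_{\mathbb C}Z\le h-3$.*

*Proof.* The set $Z$ is locally analytic. Take a small smooth piece $Z_0$, and let $f$ be the family of maps over $Z_0\times T$ obtained by including translations. A tangent vector $\partial$ to the base defines a holomorphic 1-form $\det(\partial f,df)$ on the curve. This form does not depend on the local lift of $\partial$, and it vanishes at the zeros of $df$. The canonical system has no base points, so these forms lie in a space of dimension at most $h-1$.

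At a general point the map $\partial\mapsto\det(\partial f,df)$ is injective. Otherwise, along an integral curve of a vector field in its kernel, the image curve in $T$ would be constant. Its normalization, and so the point of $Z_0$, would also be constant. But a nonzero infinitesimal translation gives a nonzero combination of $\alpha$ and $\beta$, a contradiction. Thus $\dim Z_0+2\le h-1$. ∎

**Proposition 8.** *Let $(C_0,\omega)$ have genus 3, periods $\chi_0$ and period lattice $\Lambda_0\subset\mathbb C^3$. Let $0\ne v\in\Lambda_0$ and $b_1,\dots,b_m\in\mathbb Q\Lambda_0$, and put*
$$G=\Lambda_0+\mathbb Rv+\sum\mathbb Zb_i .$$
*Write a bar for images in $\mathbb C^3/\mathbb Cv=\mathbb C^2$. Let $g\ge3+m$. If $\bar G$ is discrete, assume that $C_0\to T=\mathbb C^2/\bar G$ is birational and that $g\le D+1$, where $2D$ is the self-intersection of its image.*

*Then there is a rigid triple of genus $g$ whose periods $\chi$ satisfy $\Omega(\chi)=\Omega(\chi_0)$ and $\operatorname{im}\chi+\mathbb Rv=G$.*

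*Proof.* Choose coordinates with $v=(0,0,1)$. After appending zeros to the list of $b_i$, assume $m=g-3$. We are free to change each $b_i$ by an element of $\Lambda_0$.

**Case 1: $\bar G$ is discrete.** We add one handle at a time, using one $b_i$ at each step. Suppose we have reached a rigid $(C,\alpha,\beta,\gamma)$ of genus $h\le D$, with $f:C\to T$ birational.

We first make $f$ an immersion. Consider the real classes $\xi$ orthogonal to $\operatorname{Re}\alpha,\operatorname{Im}\alpha,\operatorname{Re}\beta,\operatorname{Im}\beta,\operatorname{Im}\gamma$. They form a space of real dimension $2h-5$. Replacing $\gamma$ by $\gamma+\xi$ changes neither $\Omega$ nor the periods modulo $\mathbb Rv$. For small $\xi$ the new triple has a rigid realization near $C$, and the map to $T$ is still birational.

A holomorphic form is determined by the class of its imaginary part, so $\xi$ is a real analytic function of the curve. The locus of Lemma 7 has real dimension at most $2h-6$, so it accounts only for a null set of $\xi$. We may thus assume that $f$ is an immersion.

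Let $\Lambda_1\subset\bar G$ be the period lattice of $(\alpha,\beta)$. We claim that, for some unused $b_i$, there is a path $c$ with distinct endpoints and $\int_c(\alpha,\beta)=\bar b_i$.

- If $\Lambda_1\ne\bar G$, choose an unused $b_i$ with $\bar b_i\notin\Lambda_1$. The image of $C$ in $\mathbb C^2/\Lambda_1$ has positive self-intersection, so it meets its translate by $\bar b_i$. This gives $c$.
- If $\Lambda_1=\bar G$, note that $f(C)$ has arithmetic genus $D+1>h$. So the immersion $f$ identifies two distinct points. Paths between them have every integral in $\bar G$, and any unused $b_i$ will do.

A birational map identifies only finitely many pairs of distinct points, so the isolation hypothesis of Lemma 6 holds. Since $\bar\Lambda_0$ has rank 4, $\Lambda_0\cap\mathbb Cv$ is a lattice in $\mathbb Cv$. Changing $b_i$ by an element of it, we may assume $\zeta_i\notin\mathbb R$. Lemma 6 completes the step.

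**Case 2: $\bar G$ is not discrete.** We find all the paths on $C_0$. Let $\mathcal P\to C_0\times C_0$ be the covering space of homology classes of paths with given endpoints. Define $\delta:\mathcal P\to\mathbb C^2$ by $\delta(c)=\int_c(\alpha,\beta)$.

We first show that $\delta$ is onto. The difference surface $C_0-C_0$ is an ample divisor in the Jacobian, since its class is a positive multiple of the theta class. Suppose a line $\zeta\mapsto x+\zeta v$ misses it. Along this line, let $u(\zeta)$ be the logarithm of the norm of a defining section, for a metric with translation-invariant curvature. Then $u$ is bounded above, and $u+a|\zeta|^2$ is harmonic for some $a>0$. By Liouville's theorem $u$ is a real quadratic polynomial. Its Laplacian is negative, so it tends to $-\infty$ along some ray. This contradicts the recurrence of linear flows on a compact torus. Hence $\delta$ is onto.

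The Jacobian determinant of $\delta$ is not identically zero. So $\delta$ contracts at most countably many curves, and all but countably many fibres are discrete.

The group $\bar\Lambda_0$ has finite index in $\bar G$, so it is not discrete. Thus the closure of $\bar b_i+\bar\Lambda_0$ contains a real affine line $\mathcal L$. Choose a point of $\mathcal L$ with discrete fibre. A preimage has a small compact neighbourhood $U\subset\mathcal P$ near which $\delta$ is open with finite fibres.

Let $U'\subset U$ consist of the paths that are closed or share an endpoint with a previously chosen path. The compact set $\delta(U')$ meets $\mathcal L$ in a countable set. Indeed, $\delta$ is locally constant on closed paths, and with one endpoint fixed it traces a holomorphic curve contained in no complex line.

So the interior of $\delta(U)\setminus\delta(U')$ meets $\mathcal L$. It therefore contains infinitely many points $\bar b$ with $b\in b_i+\Lambda_0$. For each of them write $b=\int_c\omega+\zeta v$ with $c\in U\setminus U'$. The integrals are bounded and $G/\mathbb Rv$ is discrete, so $\operatorname{Im}\zeta$ is unbounded. Choose $b$ with $\zeta\notin\mathbb R$.

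Do this for $i=1,\dots,m$ in turn, and apply Lemma 6. ∎

## 5. Proof of Theorem A

### Necessity

A holomorphic form of degree 1 would give an isomorphism onto an elliptic curve. This excludes (O1).

A realization of a pair of type $(d_1,d_2)$ gives a map $f:C\to T=\mathbb C^2/\chi(H_1)$. Its class is $\Omega$, which has self-intersection $2d_1d_2$. If $g>d_1d_2+1$, the adjunction formula shows that $f$ has degree $m\ge2$ onto its image. Then $m\mid d_1$, which excludes (O2).

In case (O3) we get $m=d_1$. The combination of degree $d_1$ then maps $f(C)$ with degree 1 onto an elliptic curve. This is impossible, because the normalization of $f(C)$ carries two independent holomorphic forms.

### Genus 2 and 3

From now on assume that none of (O1)–(O3) holds. If $g=2$, the pair defines a principally polarized abelian surface. It is indecomposable because (O1) fails, so it is a Jacobian.

If $g\ge3$, then $R(\chi)$ is admissible. The pair determines a point $J$ of the Siegel space $\mathfrak H(E)$ of compatible complex structures on $E$. Each $J'\in\mathfrak H(N)$ gives a principally polarized abelian variety $(H,J\oplus J')$ for which the components of $\chi$ have type $(1,0)$.

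**Lemma 9.** *Let $\chi$ be a pair in genus $g\ge3$ with $R(\chi)$ admissible. Then $(H,J\oplus J')$ is indecomposable for $J'$ outside a countable union of proper analytic subsets.*

*Proof.* Otherwise some unimodular sublattice $0\ne P\ne H$ has real span invariant under all $J\oplus J'$. The differences of the $J'$ span $\mathfrak{sp}(N)$, since their span is a nonzero ideal. So $P_{\mathbb R}$ is invariant under $\mathfrak{sp}(N)$, and therefore lies in $E$ or contains $N$. Then $P$ or $P^\perp$ gives a complex sublattice of degree 1 in $R(\chi)$, a contradiction. ∎

For $g=3$ this realizes $\chi$, and does so on uncountably many curves.

### Lattice periods with $g\le d_1d_2+1$

**Proposition 10.** *Let $k=2$ and let $M$ be admissible of rank 4, with elementary divisors $d_1\mid d_2$. Let $3\le g\le d_1d_2+1$, with $g\ge4$ if $d_1>1$. There is a pair $\chi'$ in genus $g$ with $\Omega(\chi')=\Omega$ and $R(\chi')=M$, such that $\chi'$ and all nearby pairs satisfying the Riemann relations are realizable.*

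*Proof.* Take a basis $e_1,f_1,e_2,f_2$ of $M$ in normal form, with $\Omega(e_i,f_i)=d_i$. If $M$ has a complex sublattice of rank 2 and degree $d_1$, that sublattice is an orthogonal summand, and we take $e_1,f_1$ to be its basis. Put
$$M'=M+\mathbb Z\,\frac{e_1+e_2}{d_1}.$$
This lattice is integral, with elementary divisors $(1,d_2)$, and $d_2\ge2$.

We claim that $M'$ is admissible. This is clear if $d_1=1$. Otherwise, suppose $P'\subset M'$ is a complex sublattice of rank 2 and degree 1. The degree of $P=P'\cap M$ is $[P':P]\le d_1$, and it is divisible by $d_1$. So it equals $d_1$, and $P'+M=M'$. Hence $e_1+e_2\in P+d_1M$. But by Lemma 2, $P$ is spanned by $e_1,f_1$ or by $e_2,f_2$. This is a contradiction.

Embed $M'$ primitively in the unimodular lattice with symplectic basis $x_1,y_1,\dots,x_3,y_3$, as the span of $x_1,y_1,x_2,d_2y_2+x_3$. This defines a pair in genus 3 with period lattice $M'^\vee$. By Lemma 9 and (B2), it is realized on a curve $C_0$ that maps birationally to $\mathbb C^2/M^\vee$.

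Add a third form, and choose a period $v\neq0$ whose first two coordinates vanish. The group $M^\vee/M'^\vee$ is cyclic of order $d_1$. Apply Proposition 8 with $m=0$ if $d_1=1$. Otherwise take $m=1$ and let $b_1$ lift a generator.

Let $\chi'$ be the first two components of the resulting rigid triple. Every nearby pair satisfying the Riemann relations extends to a nearby triple satisfying them, because the third class is subject only to two independent linear equations. That triple is realizable by rigidity. ∎

Together with Proposition 5(a), this settles the case $g\le d_1d_2+1$.

### Lattice periods with $g>d_1d_2+1$

Put $M=R(\chi)$, $D=d_1d_2$ and $T=\mathbb C^2/M^\vee$. Since (O2) fails, some prime $\ell$ divides $d_1$. For the form $\Omega/\ell$, the lattice $M$ has degree $D'=D/\ell^2$. It has no complex sublattice of rank 2 and degree 1 for this form. Indeed, such a sublattice would force $d_1=\ell$ and give (O3).

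So there is a curve $C'$ of genus $h=D'+1$ with a map to $T$ of class $\Omega/\ell$ that is onto on $H_1$. This follows from the genus 2 case if $D'=1$, and from Proposition 10 otherwise. Since $g\ge\ell^2D'+2$, we have
$$g_0:=\ell(h-1)+1\ge3,\qquad n:=g-g_0\ge g_0 .\tag{3}$$

Take a connected cover of $C'$ of degree $\ell$ with $2n$ simple branch points; one is constructed in Step 2 of §6. It has genus $g$. A ramified cover of prime degree is onto on fundamental groups. So the pulled-back pair has form $\Omega$ and period lattice $M^\vee$, and Proposition 5(a) applies.

### Non-discrete periods, not exceptional

Here $g\ge4$ and $\operatorname{rank}R(\chi)\le3$. Extend $R(\chi)$ to rank 3 by Lemma 1(a). Then extend it to a lattice $M$ of rank 4 by Lemma 1(b), with $\nu=g$.

Every complex sublattice containing $y$, including $M$ itself, has degree divisible by $g$. So $M$ is admissible and Proposition 10 applies. The resulting $\chi'$ lies in $\overline{\Gamma\chi}$ by Proposition 5(b). Hence some point of $\Gamma\chi$ is realizable, and so is $\chi$.

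### Exceptional pairs

Here $g=4$. By Igusa [I], the zero set of the Schottky modular form $\Phi$ is the closure of the locus of Jacobians. Its indecomposable points are Jacobians of smooth curves. Restrict $\Phi$ to $\mathfrak D=\mathfrak H(E)\times\mathfrak H(N)$. If it vanishes identically, Lemma 9 finishes the proof. Assume that it does not.

The stabilizer $\Delta$ of $E$ in $\Gamma$ is an arithmetic subgroup of $\operatorname{Sp}_4$ over a real quadratic field. It projects densely to $\operatorname{Sp}(E)$. The Baily–Borel boundary of $\Delta\backslash\mathfrak D$ has codimension greater than one [BB]. So this variety contains complete curves, on which the Hodge line bundle is ample. Therefore $\Phi$ vanishes on a nonempty hypersurface of $\mathfrak D$.

We claim that the closed set of decomposable points has codimension at least 2 in $\mathfrak D$. At such a point $(J_1,J_2)$, some rational idempotent $e\ne0,1$ commutes with $J_1\oplus J_2$. Fix $e$ and consider its block $e':E\to N$.

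- If $e'$ is invertible, then $J_1$ determines $J_2$.
- If $e'$ is nonzero and singular, then $J_1$ preserves its kernel and $J_2$ preserves its image.
- If $e'=0$, then $e$ restricts to Galois conjugate, hence nontrivial, idempotents of $E$ and $N$. Their images are preserved by $J_1$ and $J_2$.

In the last two cases each of $J_1,J_2$ satisfies a proper analytic condition. This proves the claim.

So $\Phi$ has an indecomposable zero $(J_1,J_2)$. The function $\Phi(J_1,\cdot)$ is not identically zero, since $\Delta J_1$ is dense in $\mathfrak H(E)$. By Hurwitz's theorem, every point near $J_1$ is also the first coordinate of an indecomposable zero.

The set of such first coordinates is $\Delta$-invariant and has interior points. Every $\Delta$-orbit in $\mathfrak H(E)$ is dense, so this set is all of $\mathfrak H(E)$. In particular it contains $J$. This completes the proof of Theorem A. ∎

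## 6. Proof of Theorem B

Necessity is clear. Suppose that all pairs in the span of $\chi$ are realizable. Then $\chi$ satisfies the Riemann relations, and $R(\chi)$ is admissible by (O1) and (O2). Its rank is at most 5. By Lemma 1(a), it is a direct summand of an admissible lattice $R$ of rank 5 with the same complex sublattices.

Suppose first that $R$ has no complex sublattice of rank 4 and degree less than $g-1$. Take $C_0$ and $v$ from Lemma 3, and put $G=R^\vee$. If the image of $G$ modulo $\mathbb Cv$ is discrete, its dual is a complex sublattice of $R$ of rank 4, so its degree $D$ is at least $g-1$. In that case choose $C_0$ to map birationally, using (B2).

Since $g\ge3+4$, Proposition 8 gives a rigid triple with periods $\chi'$, where $\Omega(\chi')=\Omega$ and $\operatorname{im}\chi'+\mathbb Rv=R^\vee$. The last equality says that $\chi'^*R$ is a primitive subgroup of $H$. So $\chi'\in\overline{\Gamma\chi}$ by Proposition 5(b). By openness, $\chi$ is realizable.

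It remains to treat the case where $R$ has a complex sublattice $M$ of rank 4 and degree $D<g-1$. Write $R=M\oplus\mathbb Z\eta$. Choose coordinates $Z_1,Z_2,Z_3$ on $V$ so that the real and imaginary parts of $Z_1,Z_2$ span $M_{\mathbb R}$, and those of $Z_3$ span $M^\perp$. After rescaling $Z_3$,
$$\eta=\kappa+\operatorname{Im}Z_3,\qquad\kappa\in M_{\mathbb R}.$$
Put $s=\operatorname{area}(\chi_3)$.

The pair $(\chi_1,\chi_2)$ is realizable, and its period lattice $\Lambda$ is dual to $M$. Let $T=\mathbb C^2/\Lambda$, and let $\ell,D',h,g_0,n$ be as in the discussion leading to (3). We also write $\kappa$ for the class that $\kappa$ induces on any curve mapping to $T$.

**Step 1: the base curve.** We find a curve $C'$ of genus $h$ with holomorphic forms $\alpha',\beta',\gamma'$ such that:

- $(\alpha',\beta')$ has period lattice $\Lambda$ and form $\Omega|_{M_{\mathbb R}}/\ell$;
- $\gamma'$ is orthogonal to $\alpha',\beta'$ and their conjugates;
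- the class $\ell(\kappa+\operatorname{Im}\gamma')$ is integral;
- either $h=2$ and $\gamma'=0$, or the triple is rigid and $\operatorname{area}(\gamma')=s/(2\ell)$.

If $D'=1$, take the curve of genus 2 from §5. The lattice $M$ is unimodular for $\Omega/\ell$, and $\Omega(\kappa,M)=\Omega(\eta,M)\subset\mathbb Z$. So $\ell\kappa\in M$, as required.

If $D'\ge2$, let $\Omega'$ be the orthogonal sum of $\Omega/\ell$ on $M_{\mathbb R}$ and $\Omega/(2\ell)$ on $M^\perp$. The lattice $R_1=M\oplus\mathbb Z\ell\eta$ is integral for $\Omega'$. It is admissible, since all its complex sublattices lie in $M$. By Lemma 3 and (B2) there is a curve of genus 3, with form $\Omega'$ and periods in $R_1^\vee$, that maps birationally to $T$.

The periods of its first two forms have some index $j$ in $\Lambda$. By (O2) in genus 3, $D'/j\ge2$. So the quotient of $\Lambda$ by these periods is generated by at most $j-1\le h-3$ elements. Lift the generators to $R_1^\vee\cap\mathbb Q\Lambda_0$ and apply Proposition 8 in genus $h$. This gives $C'$.

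**Step 2: a family of covers.** Let $X_0\to C'$ be a connected unramified cyclic cover of degree $\ell$ on which $\ell(\kappa+\operatorname{Im}\gamma')$ becomes divisible by $\ell$. It has genus $g_0$. Let $\sigma$ generate its deck group, and let $\gamma_0$ be the pullback of $\gamma'$. Then $\eta_0=\kappa+\operatorname{Im}\gamma_0$ is integral, and $s_0:=\operatorname{area}(\gamma_0)<s$.

Since $n\ge g_0$, we can choose $p_1,\dots,p_n\in X_0$, with distinct images in $C'$, such that no nonzero holomorphic form vanishes at all of them. Put $q_i=\sigma(p_i)$. Choose paths $c_i$ from $p_i$ to $q_i$ whose projections to $C'$ are homologous loops.

For each $i$, let $x$ be a coordinate on a disc in $C'$ centred at the image of $p_i$. Replace the two discs above it that contain $p_i$ and $q_i$ by the annulus $zw=t$, mapped by $x=z+w$. For small $t>0$ this gives a cover $\pi:X_t\to C'$ of degree $\ell$ and genus $g$. It is simply ramified at the points $z=w=\pm\sqrt t$. We use the homology basis of §4.

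For a large integer $\nu$, define $\eta_\nu\in H^1(X_t,\mathbb Z)$ as follows. It equals $\eta_0$ on the old cycles and vanishes on the vanishing cycles. Its value is $\nu+1$ on $B_{g_0+1}$ and $\nu$ on the other $B_{g_0+i}$.

The map $H_1(X_t)\to\Lambda$ is onto. The class $B_{g_0+1}-B_{g_0+2}$ lies in its kernel, and $\eta_\nu$ takes the value 1 on it. Thus $M\oplus\mathbb Z\eta_\nu$ is primitive in $H^1(X_t,\mathbb Z)$.

Let $\gamma$ be the holomorphic form on $X_t$ whose imaginary part has class $y=\eta_\nu-\kappa$. The class $y$ and all classes pulled back from $C'$ vanish on the vanishing cycles. Their cup products are therefore computed on the old cycles, where $y=\operatorname{Im}\gamma_0$. It follows that $\pi_*\gamma=\ell\gamma'$. In particular, $\gamma$ is orthogonal to the image of $M$.

**Step 3: adjusting the area.** Put $L=|\log t|/2\pi$. Let $\nu\to\infty$ with $L/\nu^2$ in a compact subset of $(0,\infty)$. Let $(a',a'')\in\mathbb R^{g_0}\times\mathbb R^n$ be the real parts of the $A$-periods of $\gamma$. They satisfy
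$$(\operatorname{Im}\tau)(a',a'')=y(B)-(\operatorname{Re}\tau)\,y(A).$$
Here $y(B_{g_0+i})=\nu+O(1)$, and all other values of $y$ are constant. Using (1) and eliminating $a'$, we get
$$a''_i=\frac{\nu+O(1)}{L}.\tag{4}$$
So $a''\to0$, and the old periods of $\gamma$ tend to those of $\gamma_0$. Therefore, uniformly in $L/\nu^2$,
$$\operatorname{area}(\gamma)=s_0+\frac{n\nu^2}{L}+o(1).$$

By the intermediate value theorem, for each large $\nu$ we can choose $t$ with $\operatorname{area}(\gamma)=s$. Let $\chi'$ be the periods of $(\pi^*\alpha',\pi^*\beta',\gamma)$. Then $\Omega(\chi')=\Omega$, and $\chi'^*R=M\oplus\mathbb Z\eta_\nu$ is primitive. By Proposition 5(b), $\chi'\in\overline{\Gamma\chi}$.

**Step 4: the ramification points.** We claim that for large $\nu$:

1. $\gamma$ vanishes at no ramification point;
2. no nonzero holomorphic form $\varphi$ with $\pi_*\varphi=0$ vanishes at all ramification points.

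The coefficients of $\gamma$ in the normalized basis are bounded. So on the $i$-th annulus,
$$\gamma=\Big(\pm\frac{a_i''}{2\pi\sqrt{-1}}+O(|z|+|w|)\Big)\frac{dz}{z}.$$
By (4), $a_i''$ has order $1/\nu$, whereas $\sqrt t$ is exponentially small in $\nu^2$. This proves the first claim.

Suppose the second claim fails along a sequence $t\to0$. After normalizing and passing to a subsequence, the forms converge to a nonzero section $\varphi$ of the dualizing sheaf, with trace zero. Near each node write the forms as $F_t(z,w)\,dz/z$, with $F_t\to F$ uniformly near the origin of $\mathbb C^2$. The functions $F_t$ vanish at $\pm(\sqrt t,\sqrt t)$, so
$$F(0,0)=0,\qquad F_z(0,0)+F_w(0,0)=0 .$$
Since $dz/z=-dw/w$, the form $\varphi$ is holomorphic on $X_0$, and $\varphi/dx$ takes the same value at $p_i$ and $q_i$. So $\sigma^*\varphi-\varphi$ vanishes at every $p_i$, and is zero. An invariant form of trace zero is zero. This contradiction proves the second claim.

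**Step 5: conclusion.** Fix such a $\nu$, and take $\tilde\chi\in\Gamma\chi$ very close to $\chi'$. The first two components of both triples take values in the discrete group $\Lambda$. Hence
$$\tilde\chi=(\pi^*\alpha',\pi^*\beta',\tilde\gamma),$$
with $\tilde\gamma$ close to $[\gamma]$.

The classes $\alpha',\beta',\pi_*\tilde\gamma/\ell$ have vanishing cup products. We claim they are holomorphic on some curve $C''$ close to $C'$. If $h\ge3$, this follows from rigidity. If $h=2$, then $\pi_*\tilde\gamma$ lies in the span of $\alpha',\beta'$, and we take $C''=C'$.

Consider the covers $X\to C''$ close to $X_t\to C'$. They are parametrized by their $2n$ branch points. On each of them, $\tilde\gamma$ is orthogonal to all holomorphic forms pulled back from $C''$. Let $\varphi_1,\dots,\varphi_{g-h}$ be a holomorphically varying basis of the holomorphic forms of trace zero. Since $H^{1,0}(X)$ is Lagrangian, $\tilde\gamma$ is holomorphic on $X$ exactly when
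$$\langle\tilde\gamma,\varphi_j\rangle=0\qquad(1\le j\le g-h).$$

These equations hold at $(X_t,[\gamma])$. By Rauch's variational formula [Rau], their derivative there with respect to the branch point below a ramification point $r$ is a nonzero constant times $\operatorname{Res}_r(\gamma\varphi_j/dx)$. Up to nonzero factors depending only on $r$, the Jacobian matrix is thus $(\gamma(r)\varphi_j(r))_{r,j}$. By Step 4 it has rank $g-h$.

The implicit function theorem now gives a cover $X\to C''$ on which $\tilde\gamma$ is holomorphic. This curve realizes $\tilde\chi$, so $\chi$ is realizable. ∎
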